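# A short proof of the Torielli–Tsujie characterization of free signed-graphic arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torielli and Tsujie characterized the free arrangements between the Boolean arrangement and the Weyl arrangement of type $B_\ell$, and showed that they are divisionally free. We give a short proof that needs no decomposition theorem for signed graphs and no matroid theory. Dirac's theorem, applied inside one vertex neighbourhood of the double cover, produces an edge to contract. A Kempe-chain bijection shows that this contraction removes one linear factor from the characteristic polynomial. The same argument shows that these arrangements, and all their restrictions, are inductively free.

## 1. Introduction

A *signed graph* $G$ on $\{1,\dots,\ell\}$ is a pair of simple graphs on this set, whose edges are called *positive* and *negative*. Their union is the *underlying graph* $\Gamma$. An edge of $\Gamma$ is *double* if it carries both signs, and *single* otherwise.

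A cycle of $G$ is a cycle of $\Gamma$ together with a choice of an available sign on each edge. It is *balanced* if it has an even number of negative edges. *Switching* a vertex reverses the signs of all edges at that vertex.

Let $\mathbb K$ be a field of characteristic zero. The arrangement $\mathcal A(G)$ in $\mathbb K^\ell$ consists of the hyperplanes

- $x_i=0$ for every $i$,
- $x_i=x_j$ for every positive edge $ij$,
- $x_i=-x_j$ for every negative edge $ij$.

An arrangement $\mathcal A$ is *free* if its module of logarithmic derivations is free. Write $\chi(\mathcal A,t)$ for its characteristic polynomial and $\mathcal A^H$ for its restriction to $H\in\mathcal A$. It is *divisionally free* if it is empty, or if there is $H\in\mathcal A$ such that $\mathcal A^H$ is divisionally free and $\chi(\mathcal A^H,t)$ divides $\chi(\mathcal A,t)$.

**Theorem 1** (Torielli–Tsujie [TT]). *For a signed graph $G$, the following are equivalent.*

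1. *$G$ satisfies these three conditions.*
   - **(I)** *Every balanced cycle of length at least four has a chord that splits it into two balanced cycles.*
   - **(II)** *No induced subgraph is an unbalanced cycle of length at least three.*
   - **(III)** *No induced subgraph consists of an unbalanced 4-cycle of single edges together with two double diagonals.*
2. *$\mathcal A(G)$ is divisionally free.*
3. *$\mathcal A(G)$ is free.*

All unbalanced 4-cycles are switching equivalent. So the graphs excluded by (III) are exactly those switching equivalent to the graph in [TT, Figure 1].

### Previous work

Stanley showed that a graphic arrangement is free exactly when its graph is chordal (see [ER, Theorem 3.3]). Edelman and Reiner [ER] classified the free arrangements between types $A_{\ell-1}$ and $B_\ell$. Suyama, Torielli and Tsujie [STT] proved Theorem 1 when all single edges are positive.

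The only proof of the full theorem that I know is the one in [TT]. Its hard implication, (1)⇒(2), has three stages.

- An auxiliary signed graph is shown to satisfy (I), using threshold graphs and a four-case induction on cycles.
- A decomposition theorem from [STT] is applied to that graph. The tools of [STT] include Menger's theorem and Ibarra's clique-separator graphs.
- The pieces are reassembled by Tsujie's theorem on modular joins of matroids [Ts].

### What is new

We replace all three stages by three short lemmas, proved in full in Section 3. The only external theorem used for (1)⇒(2) is Dirac's theorem on simplicial vertices. The implication (3)⇒(1) follows from a single inequality (Section 4).

The proof also gives the following strengthening, which I have not found in the literature.

**Theorem 2.** *If $\mathcal A(G)$ is free, then it is inductively free, and so is its restriction to every intersection of its hyperplanes.*

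The double cover and signed colourings used below come from Zaslavsky's work [Z1, Z2]. Exchanging two colours on a component is Kempe's idea [K].

### Results used

A *hole* is an induced cycle of length at least four. A graph is *chordal* if it has no hole. A vertex is *simplicial* if its neighbours form a clique. Cliques may be empty.

- **Dirac's theorem** [D]. A chordal graph is complete or has two nonadjacent simplicial vertices. Hence, if a clique $S$ is not the whole vertex set, there is a simplicial vertex outside $S$.
- **Localization** [OT, Theorem 4.37]. If $\mathcal A$ is free and $Z$ is an intersection of its hyperplanes, then $\{H\in\mathcal A:H\supseteq Z\}$ is free.
- **Factorization** [Te]. The roots of the characteristic polynomial of a free arrangement are its exponents, which are nonnegative integers.
- **Division** [A, Theorem 1.1]. If $\mathcal A^H$ is free and $\chi(\mathcal A^H,t)$ divides $\chi(\mathcal A,t)$, then $\mathcal A$ is free.

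As in [TT], the division theorem gives (2)⇒(3) at once.

## 2. The double cover

Put $x_{-i}=-x_i$. Let $\widehat G$ be the simple graph on $\{\pm1,\dots,\pm\ell\}$ in which distinct vertices $a,b$ are adjacent, written $a\sim b$, when the hyperplane $x_a=x_b$ belongs to $\mathcal A(G)$. The map $a\mapsto-a$ is an automorphism. We always have $a\sim-a$, because $\mathcal A(G)$ contains the coordinate hyperplanes. Switching $i$ merely exchanges the names $i$ and $-i$.

Write $\bar a=|a|$ for the vertex of $\Gamma$ below $a$. If $\bar a\ne\bar b$, then $\bar a\bar b$ is an edge of $\Gamma$ exactly when $a\sim b$ or $a\sim-b$. It is double exactly when both hold. Call an edge of $\widehat G$ *single* if it lies over a single edge of $\Gamma$. Call a set of vertices *one-sided* if it contains no pair $\{a,-a\}$.

A cycle of $G$ through $\bar a$ lifts to a walk starting at $a$. This walk ends at $a$ if the cycle is balanced, and at $-a$ otherwise. Thus the balanced cycles of $G$ are the images of the one-sided cycles of $\widehat G$. The chords required by (I) correspond to chords of the lifted cycle.

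Call $G$ **admissible** if it satisfies the following conditions.

- **(A1)** $\widehat G$ has no one-sided hole.
- **(A2)** $\Gamma$ has no hole.
- **(A3)** Every 3-cycle or 4-cycle of single edges whose vertices form a clique of $\Gamma$ is balanced.

These conditions are preserved by switching and by passing to induced subgraphs.

*Conditions (I)–(III) imply admissibility.* Indeed, (A1) is a restatement of (I). By (I), no choice of signs makes a hole of $\Gamma$ balanced. Such a hole would therefore have only single edges and would violate (II). This proves (A2).

For triangles, (A3) follows from (II). Now consider an unbalanced 4-cycle of single edges on a clique. By (III), one of its diagonals is single. This diagonal splits the cycle into two triangles of single edges, one of which is unbalanced, contrary to (II).

We use the following property of admissible graphs.

> **(T)** If $uv$ is a single edge of $\widehat G$ and $\bar w$ is adjacent in $\Gamma$ to both $\bar u$ and $\bar v$, then $w$ or $-w$ is a common neighbour of $u$ and $v$.

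To prove it, note that the triangle $\bar u\bar v\bar w$ carries a balanced cycle. If all its edges are single, this is (A3). Otherwise, choose the sign on a double edge suitably. The lift of this cycle through $u$ uses the edge $uv$, because $u\not\sim-v$. Its third vertex is the required common neighbour.

**Colourings.** Let $q=2k+1$. A *colouring* of $G$ is a proper colouring $c$ of $\widehat G$ with colours in $\{-k,\dots,k\}$ such that $c(-a)=-c(a)$. The colour $0$ never occurs, since $a\sim-a$.

Colourings are the points of the cube $\{-k,\dots,k\}^\ell$ that lie on no hyperplane of $\mathcal A=\mathcal A(G)$. An intersection $Z$ of hyperplanes is defined by equations $x_i=0$ and $x_i=\pm x_j$, so it contains $q^{\dim Z}$ points of the cube. Möbius inversion therefore gives two counts:

- $G$ has $\chi(\mathcal A,q)$ colourings;
- exactly $\chi(\mathcal A^H,q)$ points of the cube lie on a given $H\in\mathcal A$ and on no other hyperplane of $\mathcal A$.

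## 3. Admissible graphs give divisionally free arrangements

Throughout this section, $G$ is admissible and $\mathcal A=\mathcal A(G)$.

**Lemma 3.** *For every $H\in\mathcal A$, there is an admissible $G'$ on $\ell-1$ vertices with $\mathcal A^H\cong\mathcal A(G')$.*

*Proof.* If $H$ is $x_i=0$, take $G'=G-i$. Otherwise, switch so that $H$ is $x_i=x_j$. Then $\mathcal A^H\cong\mathcal A(G')$, where $G'$ is obtained by merging $i$ and $j$. All signs are kept, and duplicate edges and edges between $i$ and $j$ are discarded.

Contracting an edge of a chordal graph leaves it chordal, since a hole of the contraction lifts to a hole of the same length or one longer. The underlying graph of $G'$ is $\Gamma/ij$, which gives (A2). The double cover of $G'$ arises from $\widehat G$ by contracting $\{i,j\}$ and $\{-i,-j\}$. The preimage of a one-sided set is one-sided, so it induces a chordal graph. This gives (A1).

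For (A3), it suffices to consider a clique of $\Gamma/ij$ consisting of the merged vertex and a set $W$. One of $i,j$ is adjacent in $\Gamma$ to all of $W$. Otherwise, some $a\in W$ is not adjacent to $j$ and some $b\in W$ is not adjacent to $i$, and then $i,a,b,j$ is a hole.

So the clique is the bijective image of a clique of $\Gamma$. Each of its edges that is single in $G'$ comes from a single edge of the same sign in that clique. Hence (A3) passes to $G'$. ∎

**Lemma 4.** *If $G$ has a single edge, then $\widehat G$ has a single edge $uv$ such that the common neighbours of $u$ and $v$ form a clique.*

*Proof.* Let $u$ be any end of a single edge of $\widehat G$. Its neighbourhood is the disjoint union of $\{-u\}$ and the sets
$$X=\{a: ua\text{ is a single edge}\},\qquad Y=\{a: a\sim u\text{ and }a\sim-u\}.$$
The vertex $-u$ is adjacent to all of $Y$ and to none of $X$. Every pair $\{a,-a\}$ of neighbours of $u$ lies in $Y$.

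Let $C$ be the vertex set of a component of $\widehat G[X]$. Let $S$ be the set of vertices of $Y$ that have a neighbour in $C$.

*The set $S$ is a clique.* Suppose that $w,w'\in S$ are distinct and nonadjacent. Then $w'\neq-w$. Take a shortest path from $w$ to $w'$ with interior in $C$. Together with $-u$ it forms a one-sided hole, contrary to (A1).

*The graph $\widehat G[C\cup S]$ is chordal.* By (A1), a hole in this graph contains a pair $\{w,-w\}$, necessarily in $S$. Since $S$ is a clique, the hole contains no other vertex of $S$. So it has the form
$$w,\ v_1,\ \dots,\ v_p,\ -w\qquad(p\ge2,\ v_i\in C).$$

The cycle $\bar w,\bar v_1,\dots,\bar v_p$ of $\Gamma$ is induced. Indeed, for $1<i<p$ the vertex $v_i$ is adjacent to neither $w$ nor $-w$. If $\bar v_i\bar v_j$ is an edge, then (T) applied to $uv_i$ gives $v_i\sim v_j$, because $-v_j\not\sim u$. Hence $p=2$ by (A2).

Now $\{\bar u,\bar w,\bar v_1,\bar v_2\}$ is a clique of $\Gamma$. The path $w,v_1,u,v_2,-w$ consists of single edges, since $v_1\not\sim-w$ and $v_2\not\sim w$. It projects to an unbalanced 4-cycle on this clique, contrary to (A3).

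By Dirac's theorem, $\widehat G[C\cup S]$ has a simplicial vertex $v\in C$. Its neighbours in that graph are exactly the common neighbours of $u$ and $v$ in $\widehat G$. ∎

**Lemma 5.** *Let $uv$ be a single edge of $\widehat G$ such that the common neighbours of $u$ and $v$ form a clique $Q$ with $m$ vertices. Let $H$ be the hyperplane $x_u=x_v$. Then*
$$\chi(\mathcal A,t)=(t-m-2)\,\chi(\mathcal A^H,t).$$

*Proof.* Let $G_0$ be $G$ with the edge $\bar u\bar v$ deleted, and fix an odd $q$. Consider the pairs $(c,\beta)$, where $c$ is a colouring of $G_0$ and $\beta$ is a colour, such that, with $\alpha=c(u)$,
$$\beta\notin\{0,\alpha\}\cup c(Q)\qquad\text{and}\qquad c(v)\in\{\alpha,\beta\}.$$
There are two kinds of pairs.

- Those with $c(v)=\beta$ correspond to the colourings of $G$. There are $\chi(\mathcal A,q)$ of them.
- Those with $c(v)=\alpha$ number $(q-m-2)\,\chi(\mathcal A^H,q)$. Indeed, there are $\chi(\mathcal A^H,q)$ choices of $c$, and each gives $m+1$ distinct nonzero colours to the clique $Q\cup\{u\}$.

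It suffices to find an involution that exchanges the two kinds.

Given $(c,\beta)$, consider the subgraph of $\widehat{G_0}$ induced by the vertices coloured $\alpha$ or $\beta$. Let $R$ be the vertex set of its component containing $v$. Neither colour occurs on $Q$, so $R\cap Q=\varnothing$.

We claim that $u\notin R$. Suppose otherwise.

- If $\beta\ne-\alpha$, then $R$ is one-sided. A shortest path from $u$ to $v$ in $\widehat{G_0}[R]$, closed by the edge $uv$, is a one-sided induced cycle of $\widehat G$. By (A1) it is a triangle. Its third vertex lies in $R\cap Q$, a contradiction.
- If $\beta=-\alpha$, then $R=-R$, because $a\sim-a$ for all $a$. The image of $R$ is connected in $\Gamma-\bar u\bar v$. A shortest path from $\bar u$ to $\bar v$ in this image, closed by the edge $\bar u\bar v$, is an induced cycle of $\Gamma$. By (A2) it is a triangle $\bar u\bar v\bar w$, where $w,-w\in R$. By (T), one of $w,-w$ lies in $Q$, again a contradiction.

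Now exchange the colours $\alpha,\beta$ on $R$, and exchange $-\alpha,-\beta$ on $-R$. If $\beta=-\alpha$, these are the same exchange, and we perform it once. Otherwise they involve disjoint pairs of colours.

Exchanging two colours on a component of the subgraph they induce keeps a colouring proper. The result $c'$ also satisfies $c'(-a)=-c'(a)$, so it is a colouring of $G_0$. The vertex $u$ keeps the colour $\alpha$, while the colour of $v$ changes from $\alpha$ to $\beta$ or from $\beta$ to $\alpha$.

The set of vertices coloured $\alpha$ or $\beta$ is unchanged. Therefore $(c',\beta)$ is a pair of the other kind with the same set $R$, and repeating the operation restores $c$. So the identity holds for every odd $q$, and hence as an identity of polynomials. ∎

**Proof of (1)⇒(2).** We show by induction on $\ell$ that $\mathcal A(G)$ is divisionally free for every admissible $G$. For $\ell=0$ it is empty. For $\ell\geq1$, by Lemma 3 it suffices to find one $H\in\mathcal A$ such that $\chi(\mathcal A^H,t)$ divides $\chi(\mathcal A,t)$.

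If $G$ has a single edge, Lemmas 4 and 5 provide $H$.

Otherwise all edges are double. Let $i$ be a simplicial vertex of $\Gamma$, with $d$ neighbours. The $2d$ vertices over these neighbours form a clique of $\widehat G$. Each colouring of $G-i$ therefore extends to $G$ in exactly $q-1-2d$ ways. Hence
$$\chi(\mathcal A,t)=(t-1-2d)\,\chi(\mathcal A(G-i),t),$$
and we take $H$ to be $x_i=0$. ∎

## 4. Freeness implies (I)–(III)

For a central arrangement $\mathcal B$, put
$$\lambda=\sum_Z\binom{n_Z-1}{2},$$
where $Z$ runs over the intersections of codimension two and $n_Z$ is the number of hyperplanes containing $Z$. The next lemma is a standard consequence of factorization. The same inequality appears for nice partitions in [LWZ, Lemma 4.1].

**Lemma 6.** *If $\mathcal B$ is free, has $n$ hyperplanes and has rank $r\ge2$, then*
$$2(r-1)\lambda\ \ge\ (n-1)(n-r).$$

*Proof.* Up to a power of $t$, we have $\chi(\mathcal B,t)=\prod_{i=1}^r(t-d_i)$ with nonnegative integers $d_i$. Since $\chi(\mathcal B,1)=0$, we may take $d_1=1$. Comparing coefficients gives
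$$\sum_i d_i=n,\qquad\sum_{i<j}d_id_j=\sum_Z(n_Z-1).$$
Subtracting the second identity from $\binom n2=\sum_Z\binom{n_Z}2$ gives $\sum_i\binom{d_i}2=\lambda$. By Cauchy–Schwarz,
$$2\lambda=\sum_{i=2}^r d_i^2-(n-1)\ \ge\ \frac{(n-1)^2}{r-1}-(n-1)=\frac{(n-1)(n-r)}{r-1}.\qquad∎$$

**Proof of (3)⇒(1).** If one of (I)–(III) fails, we exhibit a localization of $\mathcal A(G)$ that violates Lemma 6.

If (I) fails, then $\widehat G$ has a one-sided hole $a_1,\dots,a_p$. The localization at $x_{a_1}=\dots=x_{a_p}$ consists exactly of the $p$ hyperplanes given by the edges of the hole. It has rank $p-1$. Since $p\ge4$, any three of these hyperplanes are independent, so $\lambda=0$.

If (II) or (III) fails on a vertex set $W$, localize at the subspace where $x_i=0$ for all $i\in W$. This gives the hyperplanes of $\mathcal A(G[W])$. An intersection of codimension two that lies on more than two of them has one of two forms.

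- It is $x_i=x_j=0$ for an edge $ij$. Then $n_Z=3$ if the edge is single, and $n_Z=4$ if it is double.
- It is $x_a=x_b=x_c$ for a balanced triangle. Then $n_Z=3$.

Hence, counting in $G[W]$,
$$\lambda=\#\{\text{single edges}\}+3\,\#\{\text{double edges}\}+\#\{\text{balanced triangles}\}.$$
In the graph of (III), each of the four vertex triples contains exactly one double edge, so it carries exactly one balanced triangle. Thus $\lambda=4+6+4=14$ for that graph.

The three cases give the following values, where $p$ is the length of the offending cycle.

| Condition that fails | $n$ | $r$ | $\lambda$ | $2(r-1)\lambda$ | $(n-1)(n-r)$ |
|---|---|---|---|---|---|
| (I) | $p$ | $p-1$ | $0$ | $0$ | $p-1$ |
| (II) | $2p$ | $p$ | $p$ | $2p^2-2p$ | $2p^2-p$ |
| (III) | $12$ | $4$ | $14$ | $84$ | $88$ |

Every row violates Lemma 6. So the localization is not free, and neither is $\mathcal A(G)$. ∎

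This completes the proof of Theorem 1.

## 5. Inductive freeness

This section is not needed for Theorem 1.

An arrangement $\mathcal A$ is *inductively free* if it is empty, or if for some $H\in\mathcal A$ both $\mathcal A\setminus\{H\}$ and $\mathcal A^H$ are inductively free and the exponents of $\mathcal A^H$ form a submultiset of those of $\mathcal A\setminus\{H\}$. By factorization, the last condition says that $\chi(\mathcal A^H,t)$ divides $\chi(\mathcal A\setminus\{H\},t)$.

We need one classical fact (see, for example, [CGS]). *If the common neighbours of the ends of an edge $e$ in a chordal graph form a clique, then deleting $e$ leaves the graph chordal.* Indeed, a new hole would have $e$ as its only chord in the original graph. By chordality, $e$ splits it into two triangles. Their other vertices are nonadjacent common neighbours of the ends of $e$, a contradiction.

**Proof of Theorem 2.** By Theorem 1, $G$ is admissible. By repeated use of Lemma 3, every restriction of $\mathcal A(G)$ also comes from an admissible graph. So it suffices to show that $\mathcal A=\mathcal A(G)$ is inductively free whenever $G$ is admissible. We use induction on the number of hyperplanes, the empty case being trivial.

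Suppose that $G$ has a single edge. Choose $uv$ by Lemma 4, and let $Q,m,H,G_0$ be as in Lemma 5. Then $G_0$ is admissible:

- A one-sided induced subgraph of $\widehat G$ contains at most one of the two lifts of $\bar u\bar v$. Applying the fact above to each such subgraph gives (A1).
- By (T), the common neighbours of $\bar u$ and $\bar v$ are the image of $Q$, so they form a clique. The same fact gives (A2).
- Deleting a single edge creates no new cliques and no new single edges, which gives (A3).

By induction and Lemma 3, both $\mathcal A\setminus\{H\}=\mathcal A(G_0)$ and $\mathcal A^H$ are inductively free. By Lemma 5,
$$\chi(\mathcal A\setminus\{H\},t)=\chi(\mathcal A,t)+\chi(\mathcal A^H,t)=(t-m-1)\,\chi(\mathcal A^H,t).$$
Hence $\mathcal A$ is inductively free.

Suppose instead that all edges are double, and let $i$ be a simplicial vertex of $\Gamma$. The hyperplanes not involving $x_i$ form $\mathcal A(G-i)$ with one unused coordinate. This arrangement is inductively free by induction.

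Add the hyperplanes $x_i=0$ and $x_i=\pm x_j$ of $\mathcal A$ one at a time. The neighbours of $i$ are pairwise joined by double edges, so the restriction to each added hyperplane is $\mathcal A(G-i)$. After $s$ additions, the characteristic polynomial is therefore $(t-s)\,\chi(\mathcal A(G-i),t)$. Thus every addition preserves inductive freeness. ∎
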